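\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1.2in]{geometry}

\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Gr}{Gr^{\le}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\Ind}{\mathsf{Ind}^{a}}
\newcommand{\Pro}{\mathsf{Pro}^{a}}
\newcommand{\elTate}{\mathsf{Tate}^{el}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
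\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Lattices, Additivity and Boundary Maps]{Lattices, Additivity and Boundary Maps in the \\ $K$-Theory of Coherent Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling, Groechenig and Wolfson described the boundary map in the $K$-theory of coherent sheaves on a Noetherian scheme as an index map for relative Tate objects. We give a short proof of their theorem. The main point is that, by additivity and the Eilenberg swindle, the $K$-theory of flags of lattices does not change when the ambient object is forgotten.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a discretely valued field, the boundary map from $K_1$ of the field to $K_0$ of the residue field records how far an automorphism moves a lattice. Is there such a description in every degree, and on every Noetherian scheme $X$?\medskip

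Let $j\colon U\into X$ be open, with reduced complement $Z$. The map to be described is the connecting map
\[
\partial\colon \Omega K_{\Coh(U)}\longrightarrow K_{\Coh(Z)}
\]
of Quillen's localisation sequence. Braunling, Groechenig and Wolfson \cite{Rel} describe it by means of the exact category $\elTate(\Coh(X),\Coh_Z(X))$ of \emph{relative Tate objects}. Such an object is an extension of a quasi-coherent sheaf supported on $Z$ by a Pro-coherent sheaf, which is then called a \emph{lattice}. Two constructions enter.

\begin{enumerate}
\item Nested lattices differ by a coherent sheaf supported on $Z$. Recording these differences defines the \emph{index map} $\ii$.
\item Let $\Ind(\Coh(X),\Coh_Z(X))$ be the category of directed unions of coherent sheaves which all agree on $U$. Completing each term of the union along $Z$ defines an exact functor $\mathbf{T}_Z$ from this category to relative Tate objects.
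\end{enumerate}

The purpose of this article is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{Rel}}]\label{thm:main}
The functor $j^*\colon \Ind(\Coh(X),\Coh_Z(X))\to\Coh(U)$ induces an equivalence on $K$-theory, so that $\mathbf{T}_Z$ defines a map out of $K_{\Coh(U)}$. The index map $\ii$ is an equivalence, and the triangle
\[
\xymatrix{
\Omega K_{\Coh(U)} \ar[d]_{\mathbf{T}_Z} \ar[rr]^\partial && K_{\Coh(Z)} \\
\Omega K_{\elTate(\Coh(X),\Coh_Z(X))} \ar[urr]^{\sim}_{\ii}
}
\]
commutes up to a canonical homotopy.
\end{theorem}

No affineness assumption is made on $j$. In \cite{Rel} the vertical map is defined by way of a quotient category. Proposition \ref{prop:compare} shows that it is the same map.

There is also a version without Tate objects. Let $\Gr_{n,m}(X,Z)$ be the groupoid of arrays $(\F_{ik})_{0\le i\le n,\,0\le k\le m}$ of coherent subsheaves of a coherent sheaf $\F_{nm}$, increasing in both indices, such that
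\[
\F_{i0}=0,\qquad \F_{ik}=\F_{im}\cap\F_{nk},\qquad j^*\F_{ik}=j^*\F_{nk}.
\]
The first two conditions are implicit in \cite{Rel}; they make the $k$-direction an $S_\bullet$-construction. Restriction to $U$ and passage to the quotients $\F_{ik}/\F_{0k}$ give a span
\[
S_\bullet\Coh(U)^\times\longleftarrow\Gr_{\bullet,\bullet}(X,Z)\longrightarrow S_\bullet S_\bullet\Coh_Z(X)^\times .
\]

\begin{theorem}[{\cite[Theorem 1.2]{Rel}}]\label{thm:span}
This span induces a homotopy commutative triangle
\[
\xymatrix{
& \Omega^2|\Gr_{\bullet,\bullet}(X,Z)| \ar[ld]_{\simeq} \ar[rd] & \\
\Omega K_{\Coh(U)} \ar[rr]^{\partial} && K_{\Coh(Z)},
}
\]
in which the left-hand arrow is an equivalence.
\end{theorem}

Here is the idea of the proof. The index map is built from flags $L_0\subset\cdots\subset L_n\subset V$ of lattices in an object $V$. One may forget the lattices without changing $K$-theory, because they form a directed poset. We observe that one may instead forget $V$. Indeed, by additivity $V$ contributes only through $V/L_n$, and this quotient lies in a category with an Eilenberg swindle. What is left is Waldhausen's relative $S_\bullet$-construction, and both theorems can be read off from his fibre sequence. The same argument gives the general statements \cite[Theorem 4.8, Corollary 4.9]{Rel}; see Remark \ref{rmk:general}.

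Tate objects in exact categories go back to Beilinson \cite{Bei} and Kato \cite{Kato}. Saito \cite{Saito} proved that they deloop $K$-theory by comparing two of Schlichting's localisation sequences \cite{Sch}, an idea he credits to Schlichting. The proof in \cite{Rel} follows this route, as does Hennion's analogue for stable $\infty$-categories \cite{Hen}. It identifies the quotients of the Tate category by Pro objects and by Ind objects, commutes the Tate construction with $S_m$, and compares the resulting localisation sequences in a cube of spectra. Our proof of Theorems \ref{thm:main} and \ref{thm:span} needs none of these steps. Its $K$-theoretic inputs are Waldhausen's additivity theorem and fibre sequence, and the theorems of Quillen which define $\partial$. Schlichting's theorem appears only in \S\ref{sub:compare}, for statements that involve his quotient categories.

Several ingredients are borrowed. The complex of lattices, the index map, the use of directedness, and Lemma \ref{lemma:boundary} come from \cite{Index,Rel}. Lemmas \ref{lemma:comm} and \ref{lemma:lift} are forms of the commensurability and straightening results of \cite{Tate}, and we prove them directly. Splitting flags by additivity is Waldhausen's technique \cite[\S1.5]{Wal}, and is also used in \cite[\S3.1]{Ainf}. The map which forgets $V$ occurs in the proof of \cite[Theorem 4.8]{Rel}. Our contribution is to see that it is a $K$-equivalence in each simplicial degree, and that this suffices.

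\section{Background on Exact Categories}

Exact categories are essentially small, and subcategories are full and closed under isomorphism. For an exact category $\Pp$, let $\Lex\Pp$ be the category of left exact additive functors from $\Pp^{\op}$ to abelian groups. We use the Gabriel--Quillen embedding in the following form; see \cite[Appendix A]{Buh} or \cite[A.7]{TT}.

\begin{theorem}\label{thm:lex}
The category $\Lex\Pp$ is a Grothendieck abelian category, generated by the objects of $\Pp$. The Yoneda functor embeds $\Pp$ as an extension-closed subcategory, and it preserves and reflects short exact sequences. Moreover, for $P\in\Pp$:
\begin{itemize}
\item[(a)] the functor $\Hom(P,-)$ commutes with filtered colimits;
\item[(b)] for every epimorphism $E\to P$ in $\Lex\Pp$ there is a morphism $Y\to E$, with $Y\in\Pp$, such that $Y\to P$ is an admissible epic of $\Pp$.
\end{itemize}
\end{theorem}

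By (a), a morphism from an object of $\Pp$ to a directed union of subobjects factors through one of them.

\begin{definition}\label{defi:pair}
A \emph{pair} $(\Pp,\C)$ is an exact category $\Pp$ together with an extension-closed, idempotent complete subcategory $\C$ which is \emph{right filtering}: every morphism $P\to C$ with $C\in\C$ factors through an admissible epic $P\onto C'$ with $C'\in\C$. A \emph{map of pairs} $(\Pp,\C)\to(\Pp',\C')$ is an exact functor $\Pp\to\Pp'$ which carries $\C$ into $\C'$.
\end{definition}

An abelian category with a Serre subcategory is a pair. So is $(\Pp,0)$, and so is $(\D,\D)$ if $\D$ is idempotent complete.

\section{Lattices in Relative Tate Objects}

Fix an infinite cardinal $\kappa$ and a pair $(\Pp,\C)$. Subobjects, sums and quotients are formed in $\Lex\Pp$.

\begin{definition}[cf.\ {\cite[Definitions 3.3, 3.15]{Rel}}]
A \emph{presentation} of $V\in\Lex\Pp$ is an isomorphism $V\cong\varinjlim_{i\in I}V_i$, where $I$ is a directed poset with $|I|\le\kappa$, the $V_i$ lie in $\Pp$, and the transition maps are monic with cokernel in $\C$.
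\begin{itemize}
\item[(a)] The objects which have a presentation form the category $\Ind(\Pp,\C)$.
\item[(b)] Those which have a presentation with all $V_i\in\C$ form the subcategory $\Ind(\C)$.
\item[(c)] A \emph{lattice} in $V$ is a subobject $L\in\Pp$ with $V/L\in\Ind(\C)$.
\end{itemize}
\end{definition}

Each $V_i$ is a lattice, since $V/V_i=\varinjlim_{k\ge i}V_k/V_i$. Every lattice is contained in some $V_i$. Hence $V$ is the directed union of its lattices.

\begin{lemma}\label{lemma:comm}
If $L\subset L'$ are lattices in $V$, then $L'/L\in\C$.
\end{lemma}

\begin{proof}
Put $A=L'/L$. The map $L'\to V/L$ factors through a subobject $C\in\C$, so $A\subset C$. Let $L''\supset L'$ be the preimage of $C$ in $V$, and form the pushout $P=L'\amalg_L L''$. It is an extension of $C$ by $L'$, so $P\in\Pp$. It is also an extension of $A$ by $L''$, and the inclusion $L'\subset L''$ gives a retraction $P\to L''$. Thus $P\to A$ is split epic.

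Now factor $P\to A\subset C$ as $P\onto C'\to C$ with $C'\in\C$. The map $C'\to C$ has image $A$, and $C'\to A$ is split epic because $P\to A$ is. So $A$ is a retract of $C'$, and lies in $\C$.
\end{proof}

Given a filtration $0=V^0\subset\cdots\subset V^m=V$ and a subobject $L\subset V$, write $L^a=L\cap V^a$ and $\gr^aL=L^a/L^{a-1}\subset\gr^aV$.

\begin{lemma}\label{lemma:lift}
Suppose that each $\gr^aV$ is the directed union of a set $\Phi^a$ of subobjects lying in $\Pp$. Then
\[
\Lambda=\{L\subset V\mid \gr^aL\in\Phi^a\text{ for }1\le a\le m\}
\]
is a non-empty directed set of objects of $\Pp$, with union $V$.
\end{lemma}

\begin{proof}
The members of $\Lambda$ are iterated extensions of objects of $\Pp$, so they lie in $\Pp$. It suffices to show that every morphism $M\to V$ with $M\in\Pp$ factors through a member of $\Lambda$. Indeed, we can then take $M=0$, or $M=L_1\oplus L_2$, or let $M$ run through the generators.

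We use induction on $m$, the case $m=0$ being trivial. Let $\pi\colon V\to\gr^mV$ be the projection. The image of $M$ in $\gr^mV$ lies in some $L''\in\Phi^m$. By Theorem \ref{thm:lex}(b), there is a map $Y\to\pi^{-1}(L'')$ such that $Y\to L''$ is an admissible epic of $\Pp$. Consider the sum $g\colon Y\oplus M\to V$. The kernel $N$ of $\pi g$ is an extension of $M$ by $\ker(Y\to L'')$, so $N\in\Pp$. By induction, $g(N)$ is contained in some $L'\subset V^{m-1}$ with $\gr^aL'\in\Phi^a$ for $a<m$. Put $L=L'+\im g$. Then $\pi(L)=L''$, and the modular law gives $L\cap V^{m-1}=L'+g(N)=L'$. So $L\in\Lambda$, and $L$ contains the image of $M$.
\end{proof}

\begin{proposition}\label{prop:exact}
The subcategories $\Ind(\Pp,\C)$ and $\Ind(\C)$ of $\Lex\Pp$ are closed under extensions, hence exact. A map of pairs $f$ extends to an exact functor
\[
\widehat f\colon\Ind(\Pp,\C)\to\Ind(\Pp',\C'),\qquad \varinjlim V_i\mapsto\varinjlim f(V_i),
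\]
which carries $\Ind(\C)$ into $\Ind(\C')$ and lattices to lattices.
\end{proposition}

\begin{proof}
Let $V'\into V\onto V''$ be exact, with presentations of $V'$ and $V''$ given. Apply Lemma \ref{lemma:lift} with $m=2$, taking for $\Phi^1$ and $\Phi^2$ the terms of these presentations. For $L\subset L'$ in $\Lambda$, the quotient $L'/L$ is an extension of $\gr^2L'/\gr^2L$ by $\gr^1L'/\gr^1L$. It therefore lies in $\C$, by Lemma \ref{lemma:comm}.

For each $(A,B)\in\Phi^1\times\Phi^2$ choose $L\in\Lambda$ with $\gr^1L\supset A$ and $\gr^2L\supset B$. These choices lie in a directed subset $\Lambda_0\subset\Lambda$ of cardinality at most $\kappa$. The union of $\Lambda_0$ contains $V'$ and maps onto $V''$, so $\Lambda_0$ is a presentation of $V$. Its terms lie in $\C$ if those of $\Phi^1$ and $\Phi^2$ do. This proves the first claim.

The functor $\widehat f$ is well defined because $\Hom(\varinjlim V_i,\varinjlim W_k)=\varprojlim_i\varinjlim_k\Hom(V_i,W_k)$. We have just written an arbitrary short exact sequence as the colimit over $\Lambda_0$ of the exact sequences $\gr^1L\into L\onto\gr^2L$ of $\Pp$. Filtered colimits are exact, so $\widehat f$ is exact. The remaining assertions follow.
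\end{proof}

Note that $\Ind(\Q,0)=\Q$. So an exact functor $\lambda\colon\Pp\to\Q$ which vanishes on $\C$ extends to an exact functor $\widehat\lambda\colon\Ind(\Pp,\C)\to\Q$, and $\widehat\lambda(V)=\lambda(L)$ for any lattice $L\subset V$.

\begin{definition}
For a pair $(\D,\C)$ with $\D$ idempotent complete, set
\[
\Pro(\D)=\Ind(\D^{\op},\D^{\op})^{\op},\qquad \elTate(\D,\C)=\Ind(\Pro(\D),\C).
\]
\end{definition}

Here $(\Pro(\D),\C)$ is again a pair. Indeed, $\C$ is extension-closed in $\Pro(\D)$ because $\D$ is. A morphism $\varprojlim D_i\to C$ factors through one of the admissible epics $\varprojlim D_i\onto D_i$, and then through some $D_i\onto C'$.

\subsection{Coherent sheaves}\label{sub:coh}
Let $X$, $U$, $Z$ be as in the introduction, and let $\J$ be the ideal sheaf of $Z$. The sheaves with support in $Z$ form a Serre subcategory $\Coh_Z(X)\subset\Coh(X)$, with quotient $j^*\colon\Coh(X)\to\Coh(U)$ \cite{Gab}. Since $\Lex\Coh(X)\simeq\QCoh(X)$ \cite[\S2]{Tate}, the category $\Ind(\Coh(X),\Coh_Z(X))$ is the one described in the introduction, up to the bound $\kappa$. The extension of $j^*$ to it is the usual restriction.

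Completion along $Z$ is the functor
\[
\mathbf{C}_Z\colon\Coh(X)\to\Pro(\Coh(X)),\qquad \F\mapsto\varprojlim_n\F/\J^n\F .
\]
It is exact. For if $\F'\into\F\onto\F''$ is exact, then so are the sequences
\[
\F'/(\F'\cap\J^n\F)\into\F/\J^n\F\onto\F''/\J^n\F'',
\]
and by the Artin--Rees lemma the left-hand terms define the Pro object $\mathbf{C}_Z(\F')$. On $\Coh_Z(X)$ the functor $\mathbf{C}_Z$ is the identity. It is therefore a map of pairs, and we define
\[
\mathbf{T}_Z=\widehat{\mathbf{C}}_Z\colon\Ind(\Coh(X),\Coh_Z(X))\to\elTate(\Coh(X),\Coh_Z(X)).
\]
This is the functor constructed in \cite[Corollary 3.26]{Rel}.

\section{The Index Map and Additivity}

We write $\E^\times$ for the groupoid of isomorphisms in an exact category $\E$, and $K_{\E}=\Omega|S_\bullet\E^\times|$. For a simplicial exact category $\E_\bullet$ we put $K_{\E_\bullet}=\Omega|S_\bullet\E_\bullet^\times|$. By the realisation lemma, a simplicial functor which is a $K$-equivalence in each degree is a $K$-equivalence. Diagrams of categories commute up to the evident natural isomorphisms, and diagrams of spaces are understood in the $\infty$-category of spaces.

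For a pair $(\Pp,\C)$, let $R_\bullet(\Pp,\C)$ be Waldhausen's relative construction $S_\bullet(\C\to\Pp)$. An object of $R_n(\Pp,\C)$ is a chain $L_0\into\cdots\into L_n$ of admissible monics in $\Pp$, with chosen quotients $L_k/L_i\in\C$. Faces omit a term, and degeneracies repeat one. Constant chains give a map $\Pp\to R_\bullet(\Pp,\C)$, and we have
\[
\delta\colon R_\bullet(\Pp,\C)\to S_\bullet\C,\qquad (L_0\into\cdots\into L_n)\mapsto(L_1/L_0\into\cdots\into L_n/L_0).
\]

\begin{theorem}[Waldhausen {\cite[1.3.2, 1.4.2, 1.5.3--1.5.6]{Wal}}]\label{thm:wald}\mbox{}
\begin{itemize}
\item[(a)] (Additivity) If $F'\into F\onto F''$ is a short exact sequence of exact functors, then $K_F\simeq K_{F'}+K_{F''}$.
\item[(b)] Both squares in the diagram
\begin{equation}\label{eqn:wald}
\vcenter{\xymatrix{
K_{\C} \ar[r] \ar[d] & K_{\Pp} \ar[r] \ar[d] & \ast \ar[d] \\
K_{R_\bullet(\C,\C)} \ar[r] & K_{R_\bullet(\Pp,\C)} \ar[r]^-{\delta} & K_{S_\bullet\C}
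}}
\end{equation}
are cartesian. The space $K_{R_\bullet(\C,\C)}$ is contractible, and $K_{S_\bullet\C}$ is connected.
\end{itemize}
\end{theorem}

The outer rectangle is a fibre sequence $K_{\C}\to\ast\to K_{S_\bullet\C}$. We identify $\Omega K_{S_\bullet\C}$ with $K_{\C}$ by its connecting map. This is the usual identification, which is sensitive to orientation conventions up to a sign (see \cite[\S2]{Index}). With our choice no sign appears, as in the statements of \cite{Rel}.

Call an exact functor $\lambda\colon\Pp\to\Q$ a \emph{localisation} of $(\Pp,\C)$ if it is essentially surjective, vanishes on $\C$, and makes $K_{\C}\to K_{\Pp}\to K_{\Q}$ a fibre sequence. We denote the connecting map by $\partial\colon\Omega K_{\Q}\to K_{\C}$. By Quillen \cite[\S5, Theorem 5]{Qui}, the quotient of an abelian category by a Serre subcategory is a localisation. In particular $j^*$ is one. The boundary map of the introduction is its connecting map, combined with the d\'evissage equivalence $K_{\Coh(Z)}\simeq K_{\Coh_Z(X)}$ \cite[\S5, Theorem 4]{Qui}.

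A localisation is a map of pairs $(\Pp,\C)\to(\Q,0)$, and $R_n(\Q,0)\simeq\Q$ for all $n$. So it induces a map $\lambda_R\colon K_{R_\bullet(\Pp,\C)}\to K_{\Q}$.

\begin{lemma}\label{lemma:boundary}
The map $\lambda_R$ is an equivalence, and $\partial\circ\Omega\lambda_R\simeq\Omega\delta$.
\end{lemma}

\begin{proof}
Regard the left square of \eqref{eqn:wald} as a fibre sequence. Since $\lambda$ sends $R_\bullet(\C,\C)$ to zero, it maps this square to the square of the localisation. Likewise $\delta$ maps it to the outer rectangle of \eqref{eqn:wald}. We obtain maps of fibre sequences
\[
\xymatrix@R=16pt{
K_{\C} \ar[r] & K_{\Pp} \ar[r] & K_{\Q} \\
K_{\C} \ar[r] \ar@{=}[u] \ar@{=}[d] & K_{\Pp} \ar[r] \ar@{=}[u] \ar[d] & K_{R_\bullet(\Pp,\C)} \ar[u]_{\lambda_R} \ar[d]^{\delta} \\
K_{\C} \ar[r] & \ast \ar[r] & K_{S_\bullet\C}.
}
\]
By naturality, both $\partial\circ\Omega\lambda_R$ and $\Omega\delta$ are the connecting map of the middle row. By the five lemma, $\lambda_R$ is an isomorphism on $\pi_i$ for $i\ge1$. On $\pi_0$, both sides are the cokernel of $K_0(\C)\to K_0(\Pp)$, because $K_{S_\bullet\C}$ is connected and $\lambda$ is essentially surjective.
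\end{proof}

\begin{lemma}[Eilenberg swindle]\label{lemma:swindle}
The spaces $K_{\Ind(\C)}$ and $K_{\Pro(\D)}$ are contractible.
\end{lemma}

\begin{proof}
If $V=\varinjlim_i V_i$ with $V_i\in\C$, then $\Sigma V=\bigoplus_{\mathbb N}V=\varinjlim_{(i,n)}V_i^{\oplus n}$ lies in $\Ind(\C)$. The functor $\Sigma$ is exact and $\Sigma\cong\mathrm{id}\oplus\Sigma$, so the identity is zero on all $K$-groups. The argument for $\Pro(\D)$ is dual.
\end{proof}

\begin{definition}
Let $\Gr_n(\Pp,\C)$ be the category of flags $L_0\subset\cdots\subset L_n\subset V$, where $V\in\Ind(\Pp,\C)$ and the $L_i$ are lattices, with chosen quotients $L_k/L_i$. Exact sequences are defined termwise. Omitting and repeating lattices makes $\Gr_\bullet(\Pp,\C)$ a simplicial exact category.
\end{definition}

The categories $\Gr_n(\Pp,\C)$ are indeed exact, since flags of lattices are closed under extensions by the snake lemma and Proposition \ref{prop:exact}. There are simplicial exact functors, natural in the pair,
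\begin{equation}\label{eqn:zigzag}
\Ind(\Pp,\C)\xleftarrow{\ \alpha\ }\Gr_\bullet(\Pp,\C)\xrightarrow{\ \beta\ }R_\bullet(\Pp,\C)\xrightarrow{\ \delta\ }S_\bullet\C .
\end{equation}
Here $\alpha$ forgets the lattices and $\beta$ forgets $V$. The functor $\beta$ is well defined by Lemma \ref{lemma:comm}. The next result is the heart of the proof.

\begin{theorem}\label{thm:forget}
Both $\alpha$ and $\beta$ induce equivalences on $K$-theory.
\end{theorem}

\begin{proof}
\emph{Forgetting $V$.} Fix $n$. The functor $\beta\colon\Gr_n(\Pp,\C)\to R_n(\Pp,\C)$ has the exact section $\sigma$ given by taking $V=L_n$. The natural exact sequence
\[
(L_0\subset\cdots\subset L_n\subset L_n)\ \into\ (L_0\subset\cdots\subset L_n\subset V)\ \onto\ (0\subset\cdots\subset0\subset V/L_n)
\]
is a short exact sequence $\sigma\beta\into\mathrm{id}\onto\tau$ of exact endofunctors of $\Gr_n(\Pp,\C)$. The functor $\tau$ factors through $\Ind(\C)$, so $K_\tau$ is null by Lemma \ref{lemma:swindle}. Additivity gives $K_\sigma K_\beta\simeq\mathrm{id}$. Hence $\beta$ is a $K$-equivalence in each degree $n$.

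\emph{Forgetting the lattices.} Fix $m$. An object of $S_m\Ind(\Pp,\C)$ is a filtered object $V^\bullet=(0=V^0\subset\cdots\subset V^m)$. Let $\Lambda(V^\bullet)$ be the poset of subobjects $L\subset V^m$ such that each $\gr^aL$ is a lattice in $\gr^aV$. By Lemma \ref{lemma:lift} it is non-empty and directed, so its nerve is contractible.

Lifts of $V^\bullet$ to $S_m\Gr_n(\Pp,\C)$ are the same as chains $L_0\subset\cdots\subset L_n$ in $\Lambda(V^\bullet)$. To see this, note that a lift consists of subobjects $L_i^a\subset V^a$, increasing in both indices, such that each $L_i^c/L_i^a\to V^c/V^a$ is the inclusion of a lattice. Injectivity forces $L_i^a=L_i^m\cap V^a$, so $L_i^m\in\Lambda(V^\bullet)$. Conversely, if $L\in\Lambda(V^\bullet)$, then $L^c/L^a$ is a lattice in $V^c/V^a$, because $\Pp$ and $\Ind(\C)$ are closed under extensions.

Thus, over the component of $V^\bullet$, the map
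\[
|S_m\Gr_\bullet(\Pp,\C)^\times|\to|S_m\Ind(\Pp,\C)^\times|
\]
is the projection $|\Lambda(V^\bullet)|_{h\Aut(V^\bullet)}\to B\Aut(V^\bullet)$ from the homotopy orbit space. Its fibre is contractible, so it is an equivalence. Now realise in $m$.
\end{proof}

The \emph{index map} of the pair $(\Pp,\C)$ is the map defined by the zig-zag \eqref{eqn:zigzag}:
\[
\ii=\Omega(K_{\delta\beta}\circ K_\alpha^{-1})\colon\Omega K_{\Ind(\Pp,\C)}\to\Omega K_{S_\bullet\C}\simeq K_{\C}.
\]
For the pair $(\Pro(\D),\C)$, the span $(\alpha,\delta\beta)$ is that of \cite[Definition 4.5]{Rel}, and $\ii$ is the relative index map defined there.

\begin{corollary}\label{cor:index}\mbox{}
\begin{enumerate}
\item The index map is natural for maps of pairs.
\item The index map $\Omega K_{\elTate(\D,\C)}\to K_{\C}$ is an equivalence.
\item If $\lambda\colon\Pp\to\Q$ is a localisation of $(\Pp,\C)$, then $\widehat\lambda\colon\Ind(\Pp,\C)\to\Q$ is a $K$-equivalence, and $\ii\simeq\partial\circ\Omega K_{\widehat\lambda}$.
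\end{enumerate}
\end{corollary}

\begin{proof}
(1) The diagrams \eqref{eqn:wald} and \eqref{eqn:zigzag} are natural.

(2) The fibre of $K_\delta$ is $K_{\Pro(\D)}$ by Theorem \ref{thm:wald}(b), and this is contractible. So $\Omega K_\delta$ is an equivalence, and Theorem \ref{thm:forget} applies.

(3) For the pair $(\Q,0)$, the first three terms of \eqref{eqn:zigzag} are equivalent to $\Q$ in each degree, and $\alpha$ and $\beta$ become the identity. Naturality for $(\Pp,\C)\to(\Q,0)$ therefore gives $K_{\widehat\lambda}\circ K_\alpha\simeq\lambda_R\circ K_\beta$. Now apply Theorem \ref{thm:forget} and Lemma \ref{lemma:boundary}.
\end{proof}

\begin{corollary}\label{cor:triangle}
Let $\lambda\colon\Pp\to\Q$ be a localisation of $(\Pp,\C)$, and let $f\colon(\Pp,\C)\to(\Pro(\D),\C')$ be a map of pairs. Put
\[
\mathbf{T}_f=K_{\widehat f}\circ K_{\widehat\lambda}^{-1}\colon K_{\Q}\to K_{\elTate(\D,\C')}.
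\]
Then there is a canonical homotopy $\ii\circ\Omega\mathbf{T}_f\simeq K_{f|\C}\circ\partial$.
\end{corollary}

\begin{proof}
By parts (1) and (3) of Corollary \ref{cor:index}, we have $\ii\circ\Omega K_{\widehat f}\simeq K_{f|\C}\circ\ii\simeq K_{f|\C}\circ\partial\circ\Omega K_{\widehat\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $(\Pp,\C)=(\Coh(X),\Coh_Z(X))$, $\lambda=j^*$ and $f=\mathbf{C}_Z$, and identify $K_{\C}$ with $K_{\Coh(Z)}$ by d\'evissage. The two equivalences are parts (3) and (2) of Corollary \ref{cor:index}. The triangle is Corollary \ref{cor:triangle}, since $\mathbf{C}_Z$ is the identity on $\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span}]
Up to the choice of quotients, $\Gr_{n,m}(X,Z)$ is the groupoid $S_mR_n(\Coh(X),\Coh_Z(X))^\times$. The two legs of the span induce $\lambda_R$, for $\lambda=j^*$, and $\delta$. So this is Lemma \ref{lemma:boundary}.
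\end{proof}

\subsection{Comparison with quotient categories}\label{sub:compare}
It remains to check that our vertical maps are those of \cite{Rel}, which are defined using Schlichting's quotients.

An extension-closed, right filtering subcategory $\C\subset\Pp$ is \emph{right s-filtering} if it is closed under admissible subobjects and quotients, and for every admissible monic $C\into P$ with $C\in\C$ there is an admissible epic $P\onto C'$, with $C'\in\C$, such that $C\to C'$ is an admissible monic. Schlichting \cite[Proposition 1.16, Theorem 2.1]{Sch} then constructs an exact quotient category $\Pp/\C$. He proves that $\Pp\to\Pp/\C$ is a localisation in our sense if $\C$ is idempotent complete.

The subcategory $\Coh_Z(X)\subset\Coh(X)$ is right s-filtering: by Artin--Rees one can take $C'=P/\J^nP$ for large $n$. So is $\D\subset\Pro(\D)$ \cite[Theorem 4.2]{Tate}, and the property is transitive by its definition. Hence, if $\C'$ is right s-filtering in an idempotent complete $\D$, we have a localisation $q\colon\Pro(\D)\to\Pro(\D)/\C'$. Its extension
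\[
\widehat q\colon\elTate(\D,\C')\to\Pro(\D)/\C'
\]
sends an object to any of its lattices. This is the quotient by $\Ind(\C')$ used in \cite{Rel}. Indeed, an exact functor which vanishes on $\Ind(\C')$ inverts all inclusions of lattices, and so factors through $\widehat q$.

\begin{proposition}\label{prop:compare}
In Corollary \ref{cor:triangle}, suppose that $\C'\subset\D$ is right s-filtering and that $\Q$ is the Serre or Schlichting quotient $\Pp/\C$. Let $\bar f\colon\Q\to\Pro(\D)/\C'$ be the exact functor induced by $f$. Then $K_{\widehat q}$ is an equivalence, and $\mathbf{T}_f\simeq K_{\widehat q}^{-1}\circ K_{\bar f}$.
\end{proposition}

\begin{proof}
The first claim is Corollary \ref{cor:index}(3). Since $qf\cong\bar f\lambda$, we have $\widehat q\,\widehat f\cong\bar f\,\widehat\lambda$, which gives the second.
\end{proof}

In \cite{Rel}, the vertical map of Theorem \ref{thm:main} is obtained from the functor $\widehat q\circ\mathbf{T}_Z\circ j_*$ on $\Coh(U)$ by inverting $K_{\widehat q}$. This functor is defined for every $\kappa$. To see this, let $\G\in\Coh(U)$ and choose a coherent $N\subset j_*\G$ with $j^*N=\G$. Then $j_*\G$ is presented by the subsheaves $(N:\J^n)$, which are coherent because they embed in $\mathcal{H}om(\J^n,N)$. For $f=\mathbf{C}_Z$ we now have
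\[
\widehat q\circ\mathbf{T}_Z\circ j_*\cong\bar f\circ j^*\circ j_*\cong\bar f .
\]
So this functor is exact, and by Proposition \ref{prop:compare} the two definitions of the vertical map agree.

\begin{rmk}\label{rmk:general}
Corollary \ref{cor:triangle} and Proposition \ref{prop:compare} also contain the general forms of the theorem.
\begin{enumerate}
\item Let $\C$ be right s-filtering in an idempotent complete $\D$, and let $f$ be the inclusion $\D\subset\Pro(\D)$. Then the composite $\Omega K_{\D/\C}\to\Omega K_{\elTate(\D,\C)}\xrightarrow{\ii}K_{\C}$ is $\partial$. This is \cite[Theorem 4.8]{Rel}.
\item Let $W\subset Z\subset X$ be closed subschemes. Take $(\Pp,\C)=(\Coh(Z),\Coh_W(Z))$ and $(\D,\C')=(\Coh_Z(X),\Coh_W(X))$, and let $f$ be push-forward followed by $\D\subset\Pro(\D)$. After d\'evissage, the composite
\[
\Omega K_{\Coh(Z\setminus W)}\to\Omega K_{\elTate(\Coh_Z(X),\Coh_W(X))}\xrightarrow{\ \ii\ }K_{\Coh(W)}
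\]
is $\partial$. This is \cite[Corollary 4.9]{Rel}.
\end{enumerate}
\end{rmk}

\begin{thebibliography}{BGW18b}

\bibitem[Bei87]{Bei} A.~Beilinson, \emph{How to glue perverse sheaves}, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987, 42--51.

\bibitem[BGW15]{Rel} O.~Braunling, M.~Groechenig and J.~Wolfson, \emph{Relative Tate objects and boundary maps in the $K$-theory of coherent sheaves}, arXiv:1511.05941. Numbering refers to the arXiv version.

\bibitem[BGW16]{Tate} O.~Braunling, M.~Groechenig and J.~Wolfson, \emph{Tate objects in exact categories}, with an appendix by J.~\v{S}\v{t}ov\'{\i}\v{c}ek and J.~Trlifaj, Mosc. Math. J. 16 (2016); arXiv:1402.4969.

\bibitem[BGW18a]{Index} O.~Braunling, M.~Groechenig and J.~Wolfson, \emph{The index map in algebraic $K$-theory}, Selecta Math. 24 (2018); arXiv:1410.1466.

\bibitem[BGW18b]{Ainf} O.~Braunling, M.~Groechenig and J.~Wolfson, \emph{The $A_\infty$-structure of the index map}, Ann. $K$-Theory 3 (2018); arXiv:1806.08766.

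\bibitem[B\"uh10]{Buh} T.~B\"uhler, \emph{Exact categories}, Expo. Math. 28 (2010), 1--69.

\bibitem[Gab62]{Gab} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem[Hen17]{Hen} B.~Hennion, \emph{Tate objects in stable $(\infty,1)$-categories}, Homology Homotopy Appl. 19 (2017); arXiv:1606.05527.

\bibitem[Kat00]{Kato} K.~Kato, \emph{Existence theorem for higher local fields}, in: Invitation to higher local fields, Geom. Topol. Monogr. 3, 2000, 165--195.

\bibitem[Qui73]{Qui} D.~Quillen, \emph{Higher algebraic $K$-theory: I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[Sai15]{Saito} S.~Saito, \emph{On Previdi's delooping conjecture for $K$-theory}, Algebra Number Theory 9 (2015); arXiv:1203.0831.

\bibitem[Sch04]{Sch} M.~Schlichting, \emph{Delooping the $K$-theory of exact categories}, Topology 43 (2004), 1089--1103.

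\bibitem[TT90]{TT} R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, in: The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\bibitem[Wal85]{Wal} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math. 1126, Springer, 1985, 318--419.

\end{thebibliography}

\end{document}
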